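\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Interpolation sets of homomorphisms]{Interpolation sets of homomorphisms into compact groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-equicontinuous set of continuous homomorphisms from a \v{C}ech-complete group $X$ into a compact group $K$. Ferrer, Hern\'andez and T\'arrega proved that $G$ contains a sequence whose closure in $K^X$ is canonically homeomorphic to $\beta\omega$. We give a short proof of this theorem, based on one convergent net, one finite cover of $K$ and a Cantor scheme. It needs no representation theory, no structure theory of $X$ and no Rosenthal-type dichotomy. The same Cantor scheme proves their companion theorem on metric-valued functions, with its factorization hypothesis removed.
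\end{abstract}

\thanks{{\em 2020 Mathematics Subject Classification.} Primary 22A05; 43A46; 54H11. Secondary 54C35; 54D35.\\
{\em Key Words and Phrases:} \v{C}ech-complete group; compact group; equicontinuity; independent sequence; interpolation set; $I_0$-set.}


\maketitle

\section{Introduction}

A subset of a locally compact abelian group is an \emph{$I_0$-set} when almost periodic functions interpolate all bounded functions on it. These sets go back to Hartman and Ryll-Nardzewski \cite{HR}, and van Douwen \cite{vD} found an infinite one inside every infinite subset of a discrete abelian group. In dual terms, every infinite set of characters of a compact abelian group contains a sequence whose pointwise closure is a canonical copy of $\beta\omega$.

Ferrer, Hern\'andez and T\'arrega \cite{FHT} extended the last statement to non-equicontinuous sets of homomorphisms from a \v{C}ech-complete group into an arbitrary compact group. This is the main theorem of their paper, and it is Theorem \ref{B} below. Our purpose is to prove it directly from elementary general topology.

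All spaces are Tychonoff, and $M^X$ carries the product topology. A space $X$ is \emph{\v{C}ech-complete} if it is a $G_\delta$-set in $\beta X$. We write $CHom(X,K)$ for the set of continuous homomorphisms between topological groups $X$ and $K$. If $L\subseteq M^X$ has compact closure, the inclusion of the discrete space $L$ extends to a continuous surjection $\beta L\to\overline L$. When this map is a homeomorphism, $\overline L$ is said to be \emph{canonically homeomorphic} to $\beta L$. The next two definitions come from \cite{FHT}, where the second is traced to Bourgain \cite{Bou}.

\begin{defn}
Let $M$ be a metric space. A set $L\subseteq M^X$ is an \emph{$M$-interpolation set} if every map $L\to M$ with relatively compact range has a continuous extension $M^X\to M$.
\end{defn}

\begin{defn}\label{Bfam}
Let $M$ be a metric space. A set $G\subseteq C(X,M)$ with compact closure in $M^X$ is a \emph{$\mathfrak B$-family} if there are $\epsilon>0$ and a nonempty open set $V\subseteq X$ with the following property: given finitely many nonempty open subsets of $V$, some $g\in G$ maps each of them onto a set of diameter at least $\epsilon$.
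\end{defn}

Our interpolation sets will be independent sequences, in the spirit of Rosenthal \cite{Ros}.

\begin{defn}
Let $D_0,D_1$ be disjoint closed subsets of a space $M$. A sequence $\{g_n\}_{n<\omega}$ in $M^X$ is \emph{independent on $\Delta\subseteq X$}, with respect to $D_0,D_1$, if for every $\sigma\in2^\omega$ there is $x\in\Delta$ such that
\[
g_n(x)\in D_{\sigma(n)}\quad\text{for all } n<\omega.
\]
\end{defn}

If $M$ is metric and $D_0,D_1$ are at positive distance, this implies that $\Delta$ \emph{separates} $\{g_n\}_{n<\omega}$ in the sense of \cite{FHT}, where the two closed sets are allowed to vary with $\sigma$.

The results are lettered as in \cite{FHT}. There the first one has an additional hypothesis: all members of $G$ must factor through one continuous quasi-open map into a separable metrizable space.

\begin{thmx}\label{A}
Let $X$ be a \v{C}ech-complete space and $M$ a metric space. Every $\mathfrak B$-family $G\subseteq C(X,M)$ contains a sequence $L$ that is independent on a compact subset of $X$, with respect to two closed sets at positive distance. If $M$ is a Banach space, $L$ is an infinite $M$-interpolation set.
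\end{thmx}

\begin{thmx}\label{B}
Let $G\subseteq CHom(X,K)$, where $X$ is a \v{C}ech-complete group and $K$ is a compact group. If $G$ is not equicontinuous, then it contains a sequence $L$ of distinct elements that is independent on a compact subset of $X$, and $\overline L^{K^X}$ is canonically homeomorphic to $\beta L$. When $K$ is the unitary group $\U(n)$, the set $L$ is a $\C^{n^2}$-interpolation set.
\end{thmx}

The independence assertion is not part of the original statement. It gives a quick proof of the following equicontinuity criterion from \cite{FHT}.

\begin{thmx}\label{C}
Let $X$ and $K$ be as in Theorem \ref{B} and let $G\subseteq CHom(X,K)$. Suppose that, whenever $L\subseteq G$ is countable and $Y\subseteq X$ is compact and separable, the closure of $L|_Y$ in $K^Y$ has countable tightness or has cardinality at most $\mathfrak c$. Then $G$ is equicontinuous.
\end{thmx}

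The proof of Theorem \ref{B} in \cite{FHT} is the only earlier one we know in this generality. It reduces to $K=\U(n)$ by representation theory, and to separable $X$ and countable $G$ by the criteria of \cite{Tro,FHTeq}. It then chooses a compact subgroup with Polish quotient and distinguishes two cases, according to the number of inequivalent restrictions to that subgroup. Both cases use the original Theorem \ref{A}. The first also needs a discreteness theorem for representations, and the second needs a cardinality argument and a dichotomy from \cite{FHTd}.

The proof given here uses none of these steps. Take nets $g_\alpha\in G$ and $u_\alpha\to e$ witnessing non-equicontinuity, with $g_\alpha\to f$ pointwise and $g_\alpha(u_\alpha)\to b\ne1$. At \emph{every} point $x$, the pair $(g_\alpha(x),g_\alpha(xu_\alpha))$ then tends to $(f(x),f(x)b)$. A finite cover of $K$ provides a small open set $P$ such that $f^{-1}(P)$ is somewhere dense, and a Cantor scheme for the pair $P,Pb$ finishes the argument. The complete proof consists of Lemmas \ref{beta} and \ref{scheme} and the first proof in Section \ref{groups}. It does not depend on Theorem \ref{A}.

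The two lemmas are standard, and we prove them for completeness. The first is folklore. The second is the tree construction familiar from the work of Rosenthal \cite{Ros} and of Bourgain, Fremlin and Talagrand \cite{BFT}; see \cite{GM} for its setting in the theory of tame families. Versions of both lemmas appear in \cite[Section 2]{FHT}. Translation is also used in \cite[Section 3]{FHT} to spread oscillation over a group, and passing to one pair of small sets by a finite cover is a known device in combinatorial independence (cf.\ \cite{KL}). Our contribution is the direct verification of the hypothesis of Lemma \ref{scheme}, both for homomorphisms and for $\mathfrak B$-families. We do not revisit the applications to locally $k_\omega$ groups given in \cite{FHT}.

\section{Independent sequences in topological spaces}

\begin{lem}\label{beta}
Let $L=\{g_n\}_{n<\omega}\subseteq M^X$ be independent on $X$ and have compact closure.
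\begin{enumerate}[(a)]
\item The $g_n$ are distinct, and $\overline L$ is canonically homeomorphic to $\beta L$.
\item If $M$ is a Banach space, then $L$ is an $M$-interpolation set.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $A\subseteq\omega$, choose $x\in X$ corresponding to the characteristic function of $A$. The disjoint closed sets $\{p\in M^X:p(x)\in D_1\}$ and $\{p\in M^X:p(x)\in D_0\}$ contain $\{g_n:n\in A\}$ and $\{g_n:n\notin A\}$, respectively. Hence the $g_n$ are distinct, and complementary subsets of $L$ have disjoint closures. Two different ultrafilters on $L$ contain complementary sets, so they have different limits. Thus $\beta L\to\overline L$ is a continuous bijection of compact spaces.

(b) Let $\varphi$ map $L$ into a compact set $C\subseteq M$. By (a), it extends continuously to $\overline L\to C$. Every continuous real function on the compact set $\overline L$ extends to $M^X$, by Tietze's theorem applied in $\beta(M^X)$. This settles the finite-dimensional case, which is the only one needed for Theorem \ref{B}.

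In general, embed the compact metric space $C$ in $\R^\omega$ and extend coordinatewise to a map $M^X\to\R^\omega$. Then compose with a continuous map $\R^\omega\to M$ extending the inclusion of $C$. Such a map exists by Dugundji's theorem \cite{Dug}: a continuous map from a closed subset of a metrizable space into a Banach space extends continuously to the whole space.
\end{proof}

\begin{defn}
Let $P_0,P_1\subseteq M$. A map $g\colon X\to M$ \emph{splits} a set $U\subseteq X$, with respect to the pair $(P_0,P_1)$, if $g(U)$ meets both $P_0$ and $P_1$.
\end{defn}

For a \v{C}ech-complete space $X$, fix open sets $O_n\subseteq\beta X$ with $X=\bigcap_{n<\omega}O_n$. Call $U\subseteq X$ \emph{$n$-small} if $\overline U^{\beta X}\subseteq O_n$. Since $\beta X$ is regular, every nonempty open subset of $X$ contains a nonempty open $n$-small set.

\begin{lem}\label{scheme}
Let $W$ be a nonempty open subset of a \v{C}ech-complete space $X$, let $P_0,P_1$ be open subsets of a space $M$ with disjoint closures, and let $G\subseteq C(X,M)$. Assume that, with respect to $(P_0,P_1)$,
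\begin{itemize}
\item[$(*)$] any finitely many nonempty open subsets of $W$ are split by a single member of $G$.
\end{itemize}
Then $G$ contains a sequence that is independent on a compact set $\Delta\subseteq X$, with respect to $\overline{P_0},\overline{P_1}$.
\end{lem}

\begin{proof}
We define nonempty open sets $U_s\subseteq W$, indexed by finite binary sequences, starting with $U_\emptyset=W$. Given the sets $U_s$ with $|s|=n$, choose $g_n\in G$ splitting all of them. For $|s|=n$ and $i=0,1$, choose a nonempty open $n$-small set
\[
U_{si}\subseteq U_s\cap g_n^{-1}(P_i).
\]
The set $\Delta=\bigcap_{n<\omega}\bigcup_{|s|=n}\overline{U_s}^{\beta X}$ is compact. It lies in every $O_n$, hence in $X$. For $\sigma\in2^\omega$, the decreasing nonempty compact sets $\overline{U_{\sigma|n}}^{\beta X}$ have a common point $x\in\Delta$. For each $n$, this point belongs to the closure in $X$ of $U_{\sigma|(n+1)}\subseteq g_n^{-1}(P_{\sigma(n)})$. Therefore $g_n(x)\in\overline{P_{\sigma(n)}}$.
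\end{proof}

The rest of this section is not needed for Theorems \ref{B} and \ref{C}.

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Take $V$ and $\epsilon$ from Definition \ref{Bfam}, put $\delta=\epsilon/6$, and write $B(m,r)$ for open balls in $(M,d)$.

\emph{Step 1. There are a nonempty open set $V'\subseteq V$ and a finite set $F\subseteq M$ such that $g(V')\subseteq\bigcup_{m\in F}B(m,\delta)$ for all $g\in G$.}

Suppose not, and put $U_0=V$. Given a nonempty open set $U_n\subseteq V$ and points $m_k$ for $k<n$, there are $g_n\in G$ and $m_n\in g_n(U_n)$ with $d(m_n,m_k)\geq\delta$ for all $k<n$. Choose a nonempty open $n$-small set $U_{n+1}\subseteq U_n\cap g_n^{-1}(B(m_n,\delta/3))$. The sets $\overline{U_n}^{\beta X}$ have a common point $x$, which lies in $X$. Then $d(g_n(x),m_n)\leq\delta/3$ for every $n$, so the points $g_n(x)$ are pairwise at least $\delta/3$ apart. This is impossible, because $\{g(x):g\in G\}$ is relatively compact.

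\emph{Step 2. Choice of a pair.} Let $\pi_1,\dots,\pi_r$ list the pairs $(B(m,\delta),B(m',\delta))$ with $m,m'\in F$ and $d(m,m')\geq3\delta$. The closures of the two balls in each pair are at distance at least $\delta$. If $U\subseteq V'$, $g\in G$ and $\diam g(U)\geq\epsilon$, then two points of $g(U)$ are more than $5\delta$ apart. By Step 1, $g$ then splits $U$ with respect to some $\pi_j$.

By Lemmas \ref{scheme} and \ref{beta}, it suffices to show that $(*)$ holds for some $\pi_j$ and some nonempty open $W\subseteq V'$. Assume that it always fails. Put $\mathcal U_0=\{V'\}$. For $j=1,\dots,r$, obtain $\mathcal U_j$ from $\mathcal U_{j-1}$ by replacing each member $W$ with a finite family of nonempty open subsets of $W$ witnessing the failure of $(*)$ for $W$ and $\pi_j$. A map that does not split a set splits none of its subsets. So, by induction on $j$, for each $g\in G$ there is a member of $\mathcal U_j$ that $g$ splits with respect to none of $\pi_1,\dots,\pi_j$. For $j=r$, this member $U$ satisfies $\diam g(U)<\epsilon$. The finite family $\mathcal U_r$ thus contradicts Definition \ref{Bfam}.
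\end{proof}

\section{Independent sequences in topological groups}\label{groups}

We write $e$ and $1$ for the neutral elements of $X$ and $K$. Since $g(x)^{-1}g(xu)=g(u)$ for a homomorphism $g$, a subset of $CHom(X,K)$ is equicontinuous as soon as it is equicontinuous at $e$.

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
As $G$ is not equicontinuous at $e$, there is a net $(g_\alpha,u_\alpha)$ in $G\times X$ such that $u_\alpha\to e$ and $g_\alpha(u_\alpha)$ stays outside a fixed neighbourhood of $1$. Since $K^X\times K$ is compact, we may pass to a subnet and assume that
\[
g_\alpha\to f\ \text{ in } K^X
\qquad\text{and}\qquad
g_\alpha(u_\alpha)\to b\neq1 .
\]

Every $a\in K$ has an open neighbourhood $P$ such that $P$ and $Pb$ have disjoint closures: take $P=A\cap Bb^{-1}$, where $A\ni a$ and $B\ni ab$ are open sets with disjoint closures. Finitely many such sets $P$ cover $K$, so their preimages under $f$ cover $X$. A finite union of nowhere dense sets is nowhere dense. Hence we can fix $P$ for which the interior $W$ of $\overline{f^{-1}(P)}$ is nonempty.

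Let $U$ be a nonempty open subset of $W$, and pick $x\in U$ with $f(x)\in P$. Then $xu_\alpha\in U$ eventually, while
\[
g_\alpha(x)\to f(x)\in P
\qquad\text{and}\qquad
g_\alpha(xu_\alpha)=g_\alpha(x)\,g_\alpha(u_\alpha)\to f(x)b\in Pb .
\]
So $g_\alpha$ splits $U$ with respect to $(P,Pb)$ for all sufficiently large $\alpha$. Since the index set is directed, one $g_\alpha$ serves for any finitely many sets $U$. This is condition $(*)$.

Lemma \ref{scheme} now gives a sequence $L$ in $G$ that is independent on a compact subset of $X$. By Lemma \ref{beta}(a), its terms are distinct and $\overline L^{K^X}$ is canonically homeomorphic to $\beta L$. If $K=\U(n)$, regard $K$ as a compact subset of $M=\C^{n^2}$ and apply Lemma \ref{beta}(b).
\end{proof}

\begin{rem}
Completeness entered this proof only through Lemma \ref{scheme}. Suppose merely that $X$ is a Choquet space, that is, the second player in the Banach--Mazur game has a strategy forcing a nonempty intersection. In the proof of the lemma, let $U_{si}$ be the reply of this strategy to the move $U_s\cap g_n^{-1}(P_i)$. Every branch of the tree is then a play, so $\bigcap_nU_{\sigma|n}\neq\emptyset$ for all $\sigma$. Consequently Theorem \ref{B} holds for Choquet groups, with independence on $X$ in place of independence on a compact set.

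Some hypothesis of this kind is necessary. The characters $x\mapsto\exp(2\pi inx)$, $n<\omega$, of the subgroup $\mathbb Q$ of $\R$ are not equicontinuous, but $\T^{\mathbb Q}$ is metrizable and so contains no copy of $\beta\omega$.
\end{rem}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
Suppose that $G$ is not equicontinuous. By Theorem \ref{B}, it contains a sequence $L=\{g_n\}_{n<\omega}$ that is independent on a compact set $\Delta$, with respect to some $D_0,D_1$. For each of the countably many eventually zero $\sigma\in2^\omega$, choose a corresponding point of $\Delta$. The closure $Y$ of the set of these points is compact and separable.

For arbitrary $\sigma\in2^\omega$, the closed sets
\[
\{y\in Y: g_n(y)\in D_{\sigma(n)}\text{ for all }n<k\},\qquad k<\omega,
\]
are nonempty and decreasing, so they have a common point. Thus $L$ is independent on $Y$. By Lemma \ref{beta}(a), the closure of $L|_Y$ in $K^Y$ is homeomorphic to $\beta\omega$. This space has uncountable tightness and cardinality $2^{\mathfrak c}$, contrary to the hypothesis.
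\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} J. Bourgain, \emph{Compact sets of first Baire class}, Bull. Soc. Math. Belg. \textbf{29} (1977), 135--143.

\bibitem{BFT} J. Bourgain, D. H. Fremlin and M. Talagrand, \emph{Pointwise compact sets of Baire-measurable functions}, Amer. J. Math. \textbf{100} (1978), 845--886.

\bibitem{vD} E. K. van Douwen, \emph{The maximal totally bounded group topology on $G$ and the biggest minimal $G$-space, for Abelian groups $G$}, Topology Appl. \textbf{34} (1990), 69--91.

\bibitem{Dug} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem{FHTeq} M. Ferrer, S. Hern\'andez and L. T\'arrega, \emph{Equicontinuity criteria for metric-valued sets of continuous functions}, arXiv:1511.05021.

\bibitem{FHTd} M. Ferrer, S. Hern\'andez and L. T\'arrega, \emph{A dichotomy property for locally compact groups}, arXiv:1704.03438.

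\bibitem{FHT} M. V. Ferrer, S. Hern\'andez and L. T\'arrega, \emph{Interpolation sets in spaces of continuous metric-valued functions}, J. Math. Anal. Appl. \textbf{466} (2018), 1426--1442. References are to arXiv:1707.06550.

\bibitem{GM} E. Glasner and M. Megrelishvili, \emph{Eventual nonsensitivity and tame dynamical systems}, arXiv:1405.2588.

\bibitem{HR} S. Hartman and C. Ryll-Nardzewski, \emph{Almost periodic extensions of functions}, Colloq. Math. \textbf{12} (1964), 23--39.

\bibitem{KL} D. Kerr and H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. \textbf{338} (2007), 869--926.

\bibitem{Ros} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $l^1$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\bibitem{Tro} J.-P. Troallic, \emph{Sequential criteria for equicontinuity and uniformities on topological groups}, Topology Appl. \textbf{68} (1996), 83--95.

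\end{thebibliography}

\end{document}
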